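\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{url}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\P}{\mathbb{P}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main_theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Counting Picard curves by hand]{Counting by hand the Picard curves over $\Q$ \\ with good reduction away from $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
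Malmskog and Rasmussen showed, using Baker's method, lattice reduction and a computer search, that there are exactly $63$ Picard curves over $\Q$ with good reduction away from $3$. We give a short proof which uses none of these tools. The problem reduces to two equations in units of cubic fields. One is solved by the binomial theorem, and the other by extracting cube roots and trapping a discriminant between consecutive odd squares.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

A Picard curve over $\Q$ is a smooth projective curve with an affine model
\[ \CC_f \colon y^3 = f(x), \]
where $f \in \Q[x]$ is separable of degree $4$. It has genus $3$, and its \emph{cubic twists} are the curves $y^3 = d f(x)$ with $d \in \Q^\times$. Every Picard curve over $\Q$ has bad reduction at $3$ \cite{BBW}, so those with good reduction at all other primes have the fewest possible bad primes. Malmskog and Rasmussen determined these curves in \cite{MR}, and their list has since figured in work on conductors \cite{BBW} and on a question of Ihara \cite{RT}.

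The purpose of this article is to prove their theorem by an argument in which every step can be checked by hand.

\subsection{The method of Malmskog and Rasmussen}
The proof in \cite{MR} adapts Smart's enumeration of the genus $2$ curves with good reduction away from $2$ \cite{Smart}. Picard curves are matched with binary quintic forms carrying a marked linear factor, and the possible splitting fields are read from a database. The cross ratios of such a form satisfy the $S$-unit equation $\tau_0 + \tau_1 = 1$. This equation is solved in five fields, of degree up to $6$, by a bound for linear forms in logarithms, LLL reduction and a sieve. A second computation recovers the forms from their cross ratios; in one case it examines $62208$ candidate matrices. The $S$-unit step has since been implemented for general number fields \cite{AKMRVW}, but we know of no earlier proof of the classification which avoids machine computation.

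\subsection{A direct approach}
We work with the roots of $f$ and never solve the full $S$-unit equation. The quartic turns out to have a rational root, so we may write $f = x\,g(x)$. If $g$ is reducible, the triangle inequality leaves $3$ possibilities up to twists. If $g$ defines the field $\Q(\sqrt[3]{3})$, one binomial expansion leaves $4$.

The only other case, and the main one, is that $g$ defines the cyclic cubic field of conductor $9$. Here the ratio $\lambda$ of two roots of $g$ is a unit of norm $1$, and $1 - \lambda$ has norm $\pm 3^k$. If $k \geq 3$, then $\lambda$ is the cube of another unit with these properties. If $k \leq 2$, then the minimal polynomial of $\lambda$ lies in one of two one-parameter families, up to inversion of $\lambda$, and only five members of these families have square discriminant. This leaves $14$ possibilities for $g$, and we arrive at the following result.

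\begin{main_theorem*}[Malmskog--Rasmussen]
The Picard curves over $\Q$ with good reduction away from $3$ form exactly $63$ isomorphism classes over $\Q$. These fall into $21$ families of cubic twists, with $3$ classes in each family. Representatives are
\[ y^3 = d\, x\, g(x), \qquad d \in \{1, 3, 9\}, \]
where $g$ runs over the $21$ cubics of Table~\ref{tab:cubics}.
\end{main_theorem*}

No result of \cite{MR} is used in the proof, although we keep its division into cases by field and its names for the fields. The individual techniques also have precedents. Versions of the statements in \S\ref{sec:Curves} appear in \cite{ES}, \cite{MR} and \cite{BKSW}; we include short proofs. Lemma~\ref{lem:skolem} is an instance of Skolem's $p$-adic method, applied to equations of the type treated by Delone and Nagell (see \cite{Conrad} for an exposition). Reading a unit equation as a linear condition on a minimal polynomial goes back to Nagell \cite{Nagell}, and the comparison with nearby squares in Lemma~\ref{lem:runge} is Runge's method \cite{Runge}. The closest use of this combination that we know is by Lu \cite[\S\S2--3]{Lu}, for unit equations with fixed coefficients in cyclic cubic fields. Lemma~\ref{lem:cube} is an analogue of Kummer's lemma on cyclotomic units, and square roots of solutions to $S$-unit equations are exploited in \cite[\S4]{LV} and \cite[\S5]{Mocanu}. Our contribution is the reduction of the classification to equations which these tools solve completely.

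\subsection{Outline}
In \S\ref{sec:Background}, we find the number fields which can occur. In \S\ref{sec:Curves}, we replace curves by quartic polynomials. In \S\ref{sec:Quartics}, we classify the quartics with no irreducible cubic factor, and reduce the others to a question about $S$-units. That question is answered in \S\ref{sec:Units}. The list of curves and the proof of the Main Theorem are in \S\ref{sec:Results}.

\section{Notations and Background}\label{sec:Background}

\subsection{$S$-units and good quartics}
Let $R = \Z[\frac13]$, so that $R^\times = \pm 3^{\Z}$. A nonzero algebraic number is an \emph{$S$-unit} if it is a unit at every prime not dividing $3$. A number which is integral over $R$ is an $S$-unit exactly when its norm lies in $R^\times$. We write $\Nm$ and $\Tr$ for the norm and trace to $\Q$, and $D(f)$ for the discriminant of a polynomial $f$. The word ``unramified'' always refers to finite primes.

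A \emph{good quartic} is a monic quartic $f \in R[x]$ with $D(f) \in R^\times$. The differences of its roots are $S$-units, and its splitting field is unramified away from $3$.

Two monic separable quartics $f, f_1 \in \Q[x]$ are \emph{equivalent}, with \emph{multiplier} $u \in \Q^\times$, if for some $r \in \Q$ the map $x \mapsto ux + r$ carries the roots of $f$ to the roots of $f_1$. In that case $D(f_1) = u^{12} D(f)$. Hence $u \in R^\times$ if both quartics are good, and $u = \pm 1$ if $f = f_1$.

\subsection{Number fields}
Let $\omega$ be a primitive cube root of unity, let $\theta = \sqrt[3]{3}$, and let $\eta = 2\cos(2\pi/9)$, a root of $x^3 - 3x + 1$. Put
\[ K_0 = \Q, \qquad K_1 = \Q(\omega), \qquad K_2 = \Q(\eta), \qquad K_3 = \Q(\theta). \]
The minimal polynomials of $\eta + 1$ and $\theta$ are $x^3 - 3x^2 + 3$ and $x^3 - 3$. They are Eisenstein at $3$, with discriminants $81$ and $-243$. So the rings of integers of $K_2$ and $K_3$ are $\Z[\eta]$ and $\Z[\theta]$, and in each of them $(3) = \pp^3$, where $\pp = (\eta + 1)$ or $\pp = (\theta)$.

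We need one fact from class field theory \cite[Ch.~VI, \S6]{Neukirch}: a number field which has class number $1$ and units of every signature has no nontrivial abelian extension unramified at all finite primes. This applies to $K_0$, $K_2$ and $K_3$:
\begin{itemize}
\item For $K_2$, the Minkowski bound is $2$, and $2$ is inert. The unit $\eta$ has exactly one negative conjugate, so products of its conjugates realize every signature.
\item For $K_3$, the Minkowski bound is less than $5$, and the primes above $2$ and $3$ are generated by $\theta - 1$, $\theta^2 + \theta + 1$ and $\theta$. There is only one real place.
\end{itemize}

\begin{lemma}\label{lem:fields}
A number field $K$ of degree at most $4$ which is unramified away from $3$ is isomorphic to $K_0$, $K_1$, $K_2$ or $K_3$.
\end{lemma}

\begin{proof}
If $K$ is quadratic, its discriminant must be $-3$, so $K = K_1$.

Suppose $K$ is cubic. By the quadratic case, $K(\omega)$ is Galois over $\Q$ and cyclic of degree $3$ over $K_1$. So $K(\omega) = K_1(\sqrt[3]{\gamma})$ for some $\gamma \in K_1^\times$, whose valuations away from $3$ are divisible by $3$. Since $\Z[\omega]$ is a principal ideal domain and $\sqrt{-3} = 9/(\sqrt{-3})^3$, we may take $\gamma = \omega^i 3^j$. As $K(\omega)/\Q$ is Galois, $\overline{\gamma} = \omega^{-i}3^j$ agrees with $\gamma$ or $\gamma^{-1}$ modulo cubes, so $3 \mid i$ or $3 \mid j$. Thus $K$ is a cubic subfield of $\Q(\omega, \theta)$ or of the ninth cyclotomic field. That is, $K \cong K_3$ or $K = K_2$.

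Suppose $K$ is quartic. A Sylow $2$-subgroup of the Galois group of its normal closure has index $1$ or $3$, so its fixed field $F$ is isomorphic to $K_0$, $K_2$ or $K_3$. This subgroup has order $4$ or $8$, and hence a quotient of order $4$. We obtain an abelian extension $L/F$ of degree $4$, unramified away from the unique prime of $F$ above $3$. The inertia field at that prime is unramified over $F$, so it equals $F$. Hence $L/F$ is totally and tamely ramified there, and $\Gal(L/F)$ embeds in the multiplicative group of the residue field $\F_3$. This is impossible.
\end{proof}

\section{Isomorphism classes of Picard curves}\label{sec:Curves}

\subsection{Good reduction}
A curve has good reduction at $p$ if it has a smooth proper model over $\Z_p$. Its Jacobian then has good reduction too, and reduction is injective on the torsion points of order prime to $p$ \cite[\S1]{ST}.

\begin{proposition}\label{prop:model}
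A Picard curve over $\Q$ has good reduction away from $3$ if and only if it is $\Q$-isomorphic to $\CC_f$ for a good quartic $f$.
\end{proposition}

\begin{proof}
If $f$ is good, then the plane curve $Y^3 Z = Z^4 f(X/Z)$ is smooth over $R$, by the Jacobian criterion.

Conversely, suppose $\CC_f$ has good reduction away from $3$. After scaling $x$ and $y$ by the leading coefficient of $f$, we may assume $f = \prod_{i=1}^4 (x - \alpha_i)$. Let $P_i = (\alpha_i, 0)$, and let $P_0$ be the point at infinity. The divisor of $x - \alpha_i$ is $3P_i - 3P_0$. So the difference of any two of the five points is a point of order $3$ on the Jacobian.

Fix a prime $p \neq 3$ and a smooth proper model over $\Z_p$. By injectivity on $3$-torsion, the five points have distinct reductions. Inertia permutes them without changing their reductions, so it fixes them. We may therefore pass to a finite unramified extension of $\Z_p$ over which they extend to five disjoint sections. The special fiber is a prime divisor cut out by $p$, and so defines a $\Z$-valued valuation $w$ on the function field, extending $\ord_p$. The divisor of $p^{-w(x - \alpha_i)}(x - \alpha_i)$ on the model is supported on the sections $P_i$ and $P_0$. This function is therefore a unit along the other three sections, which means that
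\[ \ord_p(\alpha_j - \alpha_i) = w(x - \alpha_i) \qquad (1 \leq i, j \leq 4, \ i \neq j). \]
The left side is symmetric in $i$ and $j$, so all these numbers equal one integer $\delta_p$. From $3w(y) = 4\delta_p$ we see that $3 \mid \delta_p$.

Almost all $\delta_p$ vanish. Put $u = \prod_{p \neq 3} p^{\delta_p/3}$ and substitute $(u^3 x, u^4 y)$ for $(x,y)$. The differences $\alpha_i - \alpha_j$ are now $S$-units. We have shown that the splitting field $L$ of $f$ is unramified away from $3$, so some $\gamma \in L$ which is integral over $R$ has trace $1$. Put $r = \Tr_{L/\Q}(\gamma \alpha_1)$. Then
\[ r - \alpha_i = \sum_{\tau \in \Gal(L/\Q)} \tau(\gamma) \bigl( \tau(\alpha_1) - \alpha_i \bigr) \]
is integral over $R$ for each $i$, and so $f(x + r)$ is good.
\end{proof}

\subsection{Isomorphisms and twists}

\begin{lemma}\label{lem:iso}
Let $f \in \Q[x]$ be a monic separable quartic, and let $f_1$ be a good quartic. Then $\CC_f \cong \CC_{f_1}$ over $\Q$ if and only if $f$ and $f_1$ are equivalent with a multiplier which is a rational cube.
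\end{lemma}

\begin{proof}
An equivalence $x \mapsto u^3 x + r$ gives the isomorphism $(x, y) \mapsto (u^3 x + r, u^4 y)$.

For the converse, write $\CC_{f_1}$ as $\Phi = Y^3 Z - F(X,Z) = 0$. The \emph{polar} of a point $(a:b:c)$ is the cubic form $a\Phi_X + b\Phi_Y + c\Phi_Z$. The polar of $P_0 = (0:1:0)$ is $3Y^2Z$. We claim that no other rational point of $\CC_{f_1}$ has a polar with a repeated linear factor. After a translation of $x$, such a point would be $(0:b:1)$, and we would have
\[ Y^3 + 3bY^2 Z - F_Z(X,Z) = (Y + \ell)^2 (Y + \ell') \]
for some linear forms $\ell, \ell'$ in $X$ and $Z$. Then $2\ell + \ell' = 3bZ$ and $\ell(\ell + 2\ell') = 0$. So $\ell$ and $\ell'$ are multiples of $Z$, and $F_Z$ is a multiple of $Z^3$. A translate of $f_1$ therefore has the form $x^4 + c$. Its splitting field contains $\sqrt{-1}$ and so is ramified at $2$. This proves the claim.

Smooth plane quartics are canonically embedded, so a $\Q$-isomorphism $\CC_f \to \CC_{f_1}$ is induced by a linear automorphism of $\P^2_\Q$, and it respects polars. By the claim, it fixes $P_0$ and preserves each of the lines $Y = 0$ and $Z = 0$. It thus has the form $(x,y) \mapsto (sx + r, ty)$, with $f_1(sx + r) = t^3 f(x)$. Comparing leading coefficients gives $s^4 = t^3$, so $s = (t/s)^3$.
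\end{proof}

\begin{corollary}\label{cor:twists}
The Picard curves over $\Q$ with good reduction away from $3$, taken up to cubic twists, correspond bijectively to the equivalence classes of good quartics. The class of $f$ accounts for exactly three $\Q$-isomorphism classes of such curves, namely $y^3 = df(x)$ for $d = 1, 3, 9$.
\end{corollary}

\begin{proof}
Put $f^{(d)}(x) = d^4 f(x/d)$, whose roots are those of $f$ multiplied by $d$. The map $(x,y) \mapsto (dx, dy)$ identifies the twist $y^3 = df(x)$ with $\CC_{f^{(d)}}$. The first statement now follows from Proposition~\ref{prop:model} and Lemma~\ref{lem:iso}.

Let $f$ be good. If $f_1$ is good and equivalent to $f$, then the multiplier lies in $R^\times$, so it is a cube times some $d \in \{1,3,9\}$. Then $\CC_{f_1} \cong \CC_{f^{(d)}}$. The three quartics $f^{(d)}$ are good. If $\CC_{f^{(d)}} \cong \CC_{f^{(d')}}$, then $f$ is equivalent to itself with a multiplier equal to $d/d'$ times a cube. This multiplier is $\pm 1$, so $d = d'$.
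\end{proof}

\begin{remark}
One may define a Picard curve over $\Q$ more broadly, as a curve of genus $3$ which becomes a cyclic triple cover of $\P^1$ over $\overline{\Q}$. The Main Theorem is unaffected. By \cite[\S1]{BKSW}, such a curve either has a model $\CC_f$ over $\Q$, or is isomorphic over $\overline{\Q}$ to $y^3 = x^4 - 1$. Suppose a curve of the second kind had good reduction at $2$. Inertia at $2$ would act trivially on the $3$-torsion of its Jacobian, on which the geometric automorphism group acts faithfully \cite[\S V.3]{FK}. Every automorphism would then be defined over an unramified extension of $\Q_2$, and so would its trace on the regular differentials. But $(x,y) \mapsto (\sqrt{-1}\,x, y)$ has trace $2\sqrt{-1} - 1$, as one sees from the basis $dx/y^2$, $x\,dx/y^2$, $dx/y$.
\end{remark}

\section{Good quartics up to equivalence}\label{sec:Quartics}

By Lemma~\ref{lem:fields}, a good quartic either splits over $K_1$, or is the product of a linear factor and an irreducible cubic with a root in $K_2$ or $K_3$.

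\subsection{Quartics which split over $K_1$}

\begin{proposition}\label{prop:K1}
There are exactly three equivalence classes of good quartics which split over $K_1$. They are represented by
\[ x(x+1)(x^2+x+1), \qquad x(x+3)(x^2+3x+3), \qquad x(x^3+1). \]
\end{proposition}

\begin{proof}
The four roots have distinct residues modulo $2$, so they map bijectively to $R[\omega]/(2) = \F_4$. Complex conjugation induces the nontrivial automorphism of $\F_4$, so exactly two roots are rational. Their difference lies in $R^\times$. We may therefore assume that the roots are $0, 1, z, \overline{z}$, where $z$ is not real and both $z$ and $1 - z$ are $S$-units.

Let $\ord$ be the valuation of $K_1$ at $\sqrt{-3}$. An $S$-unit $\xi \in K_1$ has complex absolute value $(\sqrt{3})^{\ord \xi}$. The minimum of $\ord 1$, $\ord z$ and $\ord(1-z)$ is attained at least twice, so the two shortest sides of the triangle with vertices $0, 1, z$ are equal. The ratio of the third side to these is a power of $\sqrt3$, and it is less than $2$ by the triangle inequality. Hence the unordered pair $\{|z|, |1-z|\}$ is one of
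\[ \{1, 1\}, \qquad \{1/\sqrt3, 1/\sqrt3\}, \qquad \{1, \sqrt3\}. \]
This pair determines $\{z, \overline{z}\}$ up to $x \mapsto 1 - x$. It is also an invariant of the class, since $x$ and $1-x$ are the only affine maps preserving $\{0,1\}$. The three quartics in the statement are good, and they realize the three pairs in order.
\end{proof}

\subsection{Quartics with an irreducible cubic factor}\label{sec:admissible}
Moving the rational root to $0$, we may write any other good quartic as $x\,g(x)$, where $g$ is the minimal polynomial of an irrational element $\alpha$ of $K_2$ or $K_3$. Call $\alpha$ \emph{admissible} if $x\,g(x)$ is good. This means that $\alpha$ and the differences of its conjugates are $S$-units. We record two facts.
\begin{enumerate}[(i)]
\item Admissible elements $\alpha$ and $\alpha_1$ give equivalent quartics if and only if $\alpha_1$ is conjugate to $u\alpha$ for some $u \in R^\times$. Indeed, an equivalence must fix $0$, the only rational root.
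\item If $\alpha$ is admissible, then so is $1/\alpha$, because $1/\alpha - 1/\alpha' = (\alpha' - \alpha)/(\alpha\alpha')$.
\end{enumerate}

\section{Solving the unit equations}\label{sec:Units}

In this section $K$ is $K_2$ or $K_3$, and $\pp$ is its prime above $3$. Let $E$ be the group of units of norm $1$ in the ring of integers of $K$. By Dirichlet's theorem, $E$ is free of rank $2$ for $K_2$ and of rank $1$ for $K_3$. Since $3$ is totally ramified, every algebraic integer $\xi \in K$ satisfies $\Nm \xi \equiv \xi^3 \equiv \xi \pmod{\pp}$. Therefore
\begin{equation}\label{eq:cong}
\xi \equiv 1 \pmod{\pp} \quad \text{and} \quad \xi^3 \equiv 1 \pmod{\pp^3} \qquad \text{for all } \xi \in E.
\end{equation}

\subsection{The pure cubic field}
Let $K = K_3$, and put $\varepsilon = \theta^2 - 2$. Its norm is $9 - 8 = 1$, so $\varepsilon \in E$.

\begin{lemma}\label{lem:skolem}
Suppose an $S$-unit $\xi \in K_3$ has a vanishing coordinate in the basis $1, \theta, \theta^2$. Then, up to a factor in $R^\times$, it is one of
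\begin{equation}\label{eq:six}
1, \quad \theta, \quad \theta^2, \quad \varepsilon = -2 + \theta^2, \quad \theta\varepsilon = 3 - 2\theta, \quad \theta^2 \varepsilon = 3\theta - 2\theta^2.
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by $\pm\theta^{n}$ preserves the hypothesis and the conclusion, so we may assume $\xi \in E$. Since $\varepsilon - 1 = \theta^2 - 3 \notin \pp^3$, the unit $\varepsilon$ is not a cube in $E$, by \eqref{eq:cong}. It therefore generates a subgroup of finite index prime to $3$. It follows that $\xi = \varepsilon^j$ in the pro-$3$ group $1 + \theta\Z_3[\theta]$, for some $j \in \Z_3$. Write $\varepsilon = -2(1 - \theta^2/2)$, noting that $-2 \equiv 1 \pmod 3$. The binomial series gives
\[ \xi = (-2)^j \bigl( s_0 + s_1 \theta^2 + 3 s_2 \theta \bigr), \qquad s_\ell = \sum_{i \geq 0} \binom{j}{3i + \ell} \Bigl( -\frac12 \Bigr)^{3i + \ell} 9^i. \]
For $\ell = 0, 1, 2$ we have
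\[ \binom{j}{3i+\ell} \binom{3i+\ell}{\ell} = \binom{j}{\ell} \binom{j - \ell}{3i}, \]
and $\binom{3i+\ell}{\ell}$ is prime to $3$. So $s_\ell$ is $\binom{j}{\ell}$ times an element of $(-\frac12)^\ell + 9\Z_3$. By hypothesis some $s_\ell$ vanishes. Hence $\binom{j}{\ell} = 0$, and $j$ is $0$ or $1$.
\end{proof}

\begin{proposition}\label{prop:K3}
Up to a factor in $R^\times$, every admissible element of $K_3$ is one of $\theta$, $\theta^2$, $\varepsilon$, $\varepsilon^{-1}$. So $K_3$ contributes at most $4$ classes of good quartics.
\end{proposition}

\begin{proof}
Let $\alpha = r + u\theta + v\theta^2$ be admissible, with $r, u, v \in R$. Its minimal polynomial has discriminant $-243(u^3 - 3v^3)^2$. So $\Nm(u - v\theta) = u^3 - 3v^3$ lies in $R^\times$, and $u - v\theta$ is an $S$-unit. By Lemma~\ref{lem:skolem}, either $uv = 0$ or $(u : v) = (3 : 2)$.

The same holds for the admissible element $1/\alpha$. We have
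\[ \Nm(\alpha)/\alpha = (r^2 - 3uv) + u'\theta + v'\theta^2, \qquad u' = 3v^2 - ru, \quad v' = u^2 - rv. \]
Since $uv' - vu' = u^3 - 3v^3 \neq 0$, the ratios $(u:v)$ and $(u':v')$ are not both $(3:2)$. After replacing $\alpha$ by $1/\alpha$ if necessary, we may assume $uv = 0$. Now Lemma~\ref{lem:skolem} applies to $\alpha$ itself. The irrational entries of \eqref{eq:six} with $uv = 0$ are $\theta$, $\theta^2$, $\varepsilon$ and $3 - 2\theta$. The last is not admissible, as it has $u^3 - 3v^3 = -8$. Inverting the other three gives $\theta^2/3$, $\theta/3$ and $\varepsilon^{-1}$.
\end{proof}

\subsection{The cyclic cubic field}
Let $K = K_2$, let $\sigma$ generate $\Gal(K_2/\Q)$, and put
\[ \Lambda = \{ \lambda \in E : 1 - \lambda \text{ is an $S$-unit} \}. \]
Any $\lambda \neq 1$ in $E$ has minimal polynomial
\[ h(x) = x^3 - Ax^2 + Bx - 1, \qquad A = \Tr \lambda, \quad B = \Tr \lambda^{-1}. \]
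We call $(A,B)$ the \emph{type} of $\lambda$. It determines $\lambda$ up to conjugation, and $\lambda^{-1}$ has type $(B,A)$. Since $\Nm(1 - \lambda) = h(1) = B - A$, we have $\lambda \in \Lambda$ exactly when $|A - B| = 3^k$ for some $k$. In that case $k = \ord_\pp(1 - \lambda)$, and $k \geq 1$ by \eqref{eq:cong}. The next two lemmas treat $k \leq 2$ and $k \geq 3$, respectively.

\begin{lemma}\label{lem:runge}
If $\lambda \in \Lambda$ has $A - B \in \{3, 9\}$, then its type is one of
\[ (-9,-12), \quad (0,-3), \quad (9,6), \quad (3,-6), \quad (30,21). \]
\end{lemma}

\begin{proof}
The discriminant of $K_2$ is $81$, so its different is $\pp^4$. Hence the elements of $\pp^2 = 9\pp^{-4}$ have trace divisible by $9$. In particular,
\[ A + B - 6 = \Tr\bigl( (\lambda - 1)^2/\lambda \bigr) \equiv 0 \pmod 9. \]
As $A + B$ is odd, we may write $A + B = 18m - 3$ and $A - B = 3e$, with $m \in \Z$ and $e \in \{1, 3\}$. Substituting into $D(h) = A^2B^2 - 4A^3 - 4B^3 + 18AB - 27$, we find for both values of $e$ that $D(h) = 81Q$, where
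\[ Q = T^2 + 32m(m - e), \qquad T = 9m^2 - 7m - e. \]
The field $K_2$ is cyclic and $T$ is odd, so $Q$ is an odd square.

Suppose $e = 1$, so that $(A,B) = (9m, 9m-3)$. Then
\[ (T+2)^2 - Q = 4m(m+1). \]
If $|m| \geq 2$, then $Q$ lies strictly between the consecutive odd squares $T^2$ and $(T+2)^2$. So $m \in \{-1, 0, 1\}$, which gives the first three types.

Suppose $e = 3$, so that $(A,B) = (9m+3, 9m-6)$. Then
\[ (T+2)^2 - Q = 4(m^2 + 17m - 2), \qquad (T+4)^2 - Q = 40m(m+1) - 8. \]
If $m \leq -2$ or $m \geq 4$, then $T > 0$ and $T^2 < Q < (T+4)^2$. This forces $Q = (T+2)^2$, but $m^2 + 17m - 2$ has no integer root. For $m = -1, 1, 2$ we get the nonsquares $Q = 297, -63, 297$. So $m \in \{0, 3\}$, which gives the last two types.
\end{proof}

\begin{lemma}\label{lem:cube}
If $\lambda \in \Lambda$ and $\lambda \equiv 1 \pmod{\pp^3}$, then $\lambda = \mu^3$ for some $\mu \in \Lambda$.
\end{lemma}

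\begin{proof}
By \eqref{eq:cong}, reduction modulo $\pp^3$ gives a homomorphism
\[ E/E^3 \longrightarrow (1 + \pp)/(1 + \pp^3) \]
between groups of order $9$. The units $-\eta$ and $\sigma(\eta)/\eta$ lie in $E$. We have $\ord_\pp(1 + \eta) = 1$, and $\ord_\pp(1 - \sigma(\eta)/\eta) = 2$ because $\Nm(\eta - \sigma(\eta))^2 = 81$. So the image contains the subgroup $(1 + \pp^2)/(1 + \pp^3)$ of order $3$, and also an element outside it. The map is therefore surjective, hence injective, and $\lambda = \mu^3$ with $\mu \in E$. Since $1 - \mu$ divides $1 - \lambda$, we have $\mu \in \Lambda$.
\end{proof}

\begin{proposition}\label{prop:K2}
The elements of $\Lambda$ have at most $14$ types, and $K_2$ contributes at most $14$ classes of good quartics.
\end{proposition}

\begin{proof}
A nontrivial element of $E \cong \Z^2$ admits only finitely many successive cube roots. By Lemma~\ref{lem:cube}, every element of $\Lambda$ is therefore reached from one with $|A - B| \in \{3, 9\}$ by repeated cubing inside $\Lambda$.

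If $\mu \in \Lambda$ has type $(A,B)$, then $\mu^3$ has type $(A^3 - 3AB + 3,\ B^3 - 3AB + 3)$. The difference of these two entries is $(A - B)(A^2 + AB + B^2)$. So cubing preserves the sign of $A - B$, and $\mu^3 \in \Lambda$ only if $A^2 + AB + B^2$ is a power of $3$. Starting from the five types of Lemma~\ref{lem:runge}, we find:
\[
\begin{array}{ccc}
\toprule
\text{Type of } \mu & A^2 + AB + B^2 & \text{Type of } \mu^3, \text{ if } \mu^3 \in \Lambda \\
\midrule
(-9,-12) & 9 \cdot 37 & \\
(0,-3) & 9 & (3,-24) \\
(9,6) & 9 \cdot 19 & \\
(3,-6) & 27 & (84,-159) \\
(30,21) & 27 \cdot 73 & \\
\midrule
(3,-24) & 27 \cdot 19 & \\
(84,-159) & 27 \cdot 703 & \\
\bottomrule
\end{array}
\]
So there are at most seven types with $A > B$. By inversion, there are at most $14$ in all.

Now let $\alpha \in K_2$ be admissible, and put $\lambda = \sigma(\alpha)/\alpha$. This is an $S$-unit of norm $1$. It is also a unit at $\pp$, since $\sigma(\pp) = \pp$, so $\lambda \in E$. As $1 - \lambda = (\alpha - \sigma(\alpha))/\alpha$ is an $S$-unit, we have $\lambda \in \Lambda$. Suppose another admissible element $\alpha_1$ leads to the same type. After replacing $\alpha_1$ by a conjugate, we have $\sigma(\alpha_1)/\alpha_1 = \lambda$. Then $\alpha_1/\alpha$ is an $S$-unit fixed by $\sigma$, so it lies in $R^\times$. By \S\ref{sec:admissible}, the two quartics are equivalent.
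\end{proof}

\section{Results}\label{sec:Results}

Table~\ref{tab:cubics} lists $21$ cubics $g = x^3 + ax^2 + bx + c$, with their discriminants
\[ D(g) = a^2b^2 - 4b^3 - 4a^3c + 18abc - 27c^2. \]
When two cubics share a row, the right one is obtained from the left by replacing each root $\alpha$ with $c/\alpha$. This sends $(a,b,c)$ to $(b, ac, c^2)$ and multiplies the discriminant by $c^2$.

\begin{table}[!ht]
\caption{The cubics $g = x^3 + ax^2 + bx + c$}
\label{tab:cubics}
{\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c@{\qquad}cr@{\qquad}cr}
\toprule
Field & $(a,b,c)$ & $D(g)$ & $(a,b,c)$ & $D(g)$ \\
\midrule
$K_1$ & $(2,2,1)$ & $-3$ & & \\
      & $(6,12,9)$ & $-3^3$ & & \\
      & $(0,0,1)$ & $-3^3$ & & \\
\midrule
$K_3$ & $(0,0,3)$ & $-3^5$ & $(0,0,9)$ & $-3^7$ \\
      & $(-6,12,1)$ & $-3^7$ & $(12,-6,1)$ & $-3^7$ \\
\midrule
$K_2$ & $(6,-9,3)$ & $3^4$ & $(-9,18,9)$ & $3^6$ \\
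      & $(-3,0,3)$ & $3^4$ & $(0,-9,9)$ & $3^6$ \\
      & $(6,9,3)$ & $3^4$ & $(9,18,9)$ & $3^6$ \\
      & $(0,-3,1)$ & $3^4$ & $(-3,0,1)$ & $3^4$ \\
      & $(6,9,1)$ & $3^4$ & $(9,6,1)$ & $3^4$ \\
      & $(3,-6,1)$ & $3^6$ & $(-6,3,1)$ & $3^6$ \\
      & $(3,-24,1)$ & $3^{10}$ & $(-24,3,1)$ & $3^{10}$ \\
\bottomrule
\end{tabular}}
\end{table}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:fields} and Propositions \ref{prop:K1}, \ref{prop:K3} and \ref{prop:K2}, there are at most $3 + 4 + 14 = 21$ equivalence classes of good quartics. For each $g$ in the table, the quartic $x\,g(x)$ is good, since its discriminant is $c^2 D(g)$. It remains to check that these $21$ quartics are pairwise inequivalent.

The first three are those of Proposition~\ref{prop:K1}. The other $18$ cubics are irreducible: four have the roots $-\theta$, $-\theta^2$, $-\varepsilon$, $-\varepsilon^{-1}$, and the last fourteen have no root modulo $2$. An equivalence between two of the corresponding quartics multiplies the roots by some $u \in R^\times$, and so multiplies $c$ by $u^3$. Since $c \in \{1, 3, 9\}$ throughout, this forces $u = 1$, and the two cubics coincide.

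So there are exactly $21$ classes of good quartics. By Corollary~\ref{cor:twists}, each gives exactly three curves, namely the twists by $1$, $3$ and $9$, for a total of $63$.
\end{proof}

\begin{remark}
The tables of \cite{MR} arrange the curves in $21$ blocks of three. Substitutions $x \mapsto \pm x + r$ with $r \in \Z$ carry the first quartics of these blocks to the $21$ quartics $x\,g(x)$ above.
\end{remark}

\end{document}
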